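# A short proof of Baer splitting over rings of eventually constant sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Dai proved that every Baer module is projective over the ring of eventually constant sequences in a countable Noetherian domain that is not a field. Their proof uses stationary sets, singular compactness, the Gruson–Jensen theorem and Mittag-Leffler towers. We give a short proof that uses only basic homological algebra and does not need the Noetherian hypothesis. The key step corrects a retraction with denominators to a map without denominators that is unitriangular on the module of relations.

## 1. Introduction

Rings are commutative with $1\neq0$. Let $S$ be a multiplicative set of non-zero-divisors of a ring $R$. A module is *$S$-torsion* if each of its elements is killed by an element of $S$. Call a module $B$ *$S$-Baer* if $\operatorname{Ext}^1_R(B,T)=0$ for every $S$-torsion module $T$. When $S$ is the set of all non-zero-divisors, $B$ is called *Baer*. A Baer module is $S$-Baer for every $S$.

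For a domain $D$, let $\mathcal E(D)\subseteq D^{\mathbb N}$ be the ring of eventually constant sequences. A ring is *$\tau_q$-semisimple* if its total quotient ring is semisimple.

**Theorem 1.** *Let $D$ be a countable domain that is not a field, and let $R=\mathcal E(D)$. Then every Baer $R$-module is projective. The ring $R$ is reduced, has countably infinitely many minimal primes, and is not $\tau_q$-semisimple.*

### Previous results

Baer modules were shown to be projective over $\mathbb Z$ by Griffith [Gf] and over Dedekind domains by Grimaldi [Gm]. Angeleri Hügel, Bazzoni and Herbera [ABH] proved this for all domains, using the reduction to countably generated modules due to Eklof, Fuchs and Shelah [EFS]. Zhang [Z] extended the result to $\tau_q$-semisimple rings, and it was conjectured that no other ring has this property.

The main theorem of Zhang and Dai [ZD, Theorem 4.5] is Theorem 1 for Noetherian $D$. It refutes the conjecture even among reduced rings. Their proof, the only earlier one I know of, uses:

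* flatness of Baer modules and the Gruson–Jensen bound on the projective dimension of flat modules;
* induction on cardinals, with a stationary-set lemma at regular cardinals and Shelah's singular compactness theorem at singular ones, both taken from [EFS];
* the results of [ABH] on Mittag-Leffler towers;
* purity of $R\to\prod_s R/sR$, which they deduce from Krull's intersection theorem.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1 with none of these ingredients. There is no transfinite induction and no reduction to countably generated modules. The known theorem for domains is not assumed: the countable case is an immediate consequence of Lemma 2. The proof also removes the Noetherian hypothesis.

Section 4 is not needed for Theorem 1. It gives new proofs, under weaker hypotheses, of the theorem on dual numbers and the general criterion in [ZD].

Step 1 of Lemma 2 adapts Kaplansky's argument [K2] that Baer modules over domains have projective dimension at most one. Testing against a single direct sum of cyclic modules of growing orders is in the spirit of [Gf].

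### Tools

By the long exact sequences for $\operatorname{Ext}$, an $S$-Baer module $B$ has two properties.

* **(E)** If $B=F/K$, then every map from $K$ to an $S$-torsion module extends to $F$.
* **(L)** If $M\to M'$ is onto with $S$-torsion kernel, then every map $B\to M'$ lifts to $M$.

We also use Eilenberg's trick: if $P$ is projective, then $P\oplus H$ is free for some free module $H$. Indeed, if $P\oplus P'$ is free, take $H=(P\oplus P')^{(\mathbb N)}$.

## 2. Removing denominators

**Lemma 2.** *Let $S$ be a countable multiplicative set of non-zero-divisors of $R$. If $B$ is $S$-Baer and $S^{-1}B$ is projective over $Q=S^{-1}R$, then $B$ is projective over $R$.*

*Proof.* **Step 1: a free presentation.** For every $Q$-module $V$,
$$
\operatorname{Ext}^1_R(B,V)\cong\operatorname{Ext}^1_Q(S^{-1}B,V)=0. \tag{1}
$$
Embed an arbitrary $R$-module $M$ in an injective module $E$. Since $sE=E$ for all $s\in S$, the quotient of $E/M$ by its $S$-torsion submodule is a $Q$-module. So (1) and the Baer property give
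$$\operatorname{Ext}^2_R(B,M)\cong\operatorname{Ext}^1_R(B,E/M)=0.$$
Thus $B=F/K$ with $F$ free and $K$ projective. After adding a free module to both, we may assume that $K$ is free too. By (1), there is a linear map $g\colon F\to S^{-1}K$ that is the identity on $K$.

**Step 2: sorting by denominators.** Choose $s_0\mid s_1\mid s_2\mid\cdots$ in $S$ such that every element of $S$ divides some $s_n$. Fix bases of $F$ and $K$. The *level* of a basis vector $x$ of $F$ is the least $n$ with $s_ng(x)\in K$. The *level* of a basis vector $y$ of $K$ is the largest level of a basis vector of $F$ occurring in $y$. Grouping the basis vectors by level gives $F=\bigoplus_n F_n$ and $K=\bigoplus_n K_n$, with
$$
g(F_n)\subseteq s_n^{-1}K,\qquad K_n\subseteq F_0\oplus\dots\oplus F_n. \tag{2}
$$

**Step 3: correcting $g$.** Put $N=\bigoplus_n s_nK_n$. Then $K/N$ is $S$-torsion, so the projection $K\to K/N$ extends to $F$ by (E). Since $F$ is free, the extension lifts to a map $p\colon F\to K$. The endomorphism $u=1-p|_K$ of $K$ has image in $N$. Extend $u$ to $S^{-1}K$ and set
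$$g'=p+ug\colon F\to S^{-1}K.$$
Then $g'$ is again the identity on $K$, and by (2),
$$g'(F_n)\subseteq K+s_n^{-1}N=K+\bigoplus_m \frac{s_m}{s_n}K_m .$$
So for $x\in F_n$, the components of $g'(x)$ of level $m\ge n$ lie in $K$. Let $q(x)$ be their sum. This defines a linear map $q\colon F\to K$ such that $g'-q$ maps $F_n$ into $S^{-1}(K_0\oplus\dots\oplus K_{n-1})$.

By (2), the endomorphism $w=1-q|_K=(g'-q)|_K$ of $K$ therefore satisfies
$$w(K_n)\subseteq K_0\oplus\dots\oplus K_{n-1}.$$
Every element of $K$ is thus killed by a power of $w$, and $q|_K=1-w$ has the inverse $1+w+w^2+\cdots$. Hence $(q|_K)^{-1}q$ is a retraction of $F$ onto $K$, and $B$ is projective. ∎

In particular, *every Baer module over a countable domain $D$ is projective*: take $S=D\setminus\{0\}$, so that $Q$ is a field.

## 3. Proof of Theorem 1

Identify $D$ with the constant sequences. Then $S=D\setminus\{0\}$ is a countable multiplicative set of non-zero-divisors of $R$. Let $e_n$ be the sequence with $1$ in position $n$ and $0$ elsewhere, and put $J=\bigoplus_{n\ge1} Re_n$. Then $R/J\cong D$ and $R/(1-e_n)R\cong D$.

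Let $B$ be a Baer $R$-module. By Lemma 2, it suffices to show that $S^{-1}B$ is projective over $Q=S^{-1}R$.

**Step 1: the fibres are projective.** Let $I$ be an ideal with $R/I\cong D$ as $D$-algebras. Then
$$
B/IB\ \text{ is a Baer $D$-module.} \tag{3}
$$
Indeed, let $M\to B/IB$ be a surjection of $D$-modules with torsion kernel, and regard $M$ as an $R$-module through $R/I$. By (L), the projection $B\to B/IB$ lifts to $M$. The lift kills $IB$, so it splits the surjection.

By (3) and Lemma 2, the modules $B/JB$ and $e_nB\cong B/(1-e_n)B$ are projective over $D$. After adding a free $R$-module to $B$, we may assume that $B/JB$ is free over $D$. Lifting a basis gives a free $R$-module $L$, with basis $X$, and a map $\theta\colon L\to B$ that induces an isomorphism $L/JL\cong B/JB$.

**Step 2: a projective submodule of $B$.** Fix a nonzero nonunit $a\in D$, and write $\bar v$ for the class of $v\in L$ in $L/aL$. By (L), the composite
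$$B\to B/JB\cong L/JL\to L/(JL+aL)$$
lifts to a map $\psi\colon B\to L/aL$. For $x\in X$, the element $\psi\theta(x)-\bar x$ lies in $J(L/aL)$. It is therefore killed by an idempotent of the form $f_x=1-e_1-\dots-e_{m(x)}$. The module $P=\bigoplus_{x\in X}Rf_xx$ is projective and satisfies
$$
P+JL=L,\qquad \psi\theta(v)=\bar v\quad\text{for } v\in P. \tag{4}
$$

We claim that $\theta$ is injective on $P$. Let $v\in P$ with $\theta(v)=0$, and fix $n$. Then $e_nv$ lies in the $D$-span $U$ of finitely many vectors $e_nx$ that belong to $P$. The module $U$ is free of finite rank over $D$ and is a direct summand of $L$. Since $e_nB$ is projective over $D$, the composite
$$e_nB\xrightarrow{\ \psi\ }L/aL\longrightarrow U/aU$$
lifts to a $D$-linear map $\lambda\colon e_nB\to U$. By (4), the endomorphism $\lambda\theta|_U$ of $U$ is the identity modulo $a$. Its determinant lies in $1+aD$ and so is nonzero. Hence $\lambda\theta|_U$ is injective, and $e_nv=0$. As $n$ was arbitrary, $v=0$.

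**Step 3: the quotient.** Put $C=B/\theta(P)$. By (4), $B=\theta(L)+JB=\theta(P)+JB$. Hence $C=JC=\bigoplus_n e_nC$. Each $S^{-1}e_nC$ is a vector space over the field $Qe_n\cong\operatorname{Frac}(D)$, which is a direct summand of $Q$. So $S^{-1}C$ is projective over $Q$, and therefore so is
$$S^{-1}B\cong S^{-1}P\oplus S^{-1}C.$$
By Lemma 2, $B$ is projective.

**The remaining assertions.** The ring $R\subseteq D^{\mathbb N}$ is reduced. A prime ideal either contains $J$, or omits some $e_n$ and then contains $(1-e_n)R$. The ideals $J$ and $(1-e_n)R$ are pairwise incomparable primes, so they are exactly the minimal primes. The total quotient ring contains infinitely many nonzero orthogonal idempotents, so it is not semisimple. ∎

**Remark.** As noted in [ZD], if $D$ is a principal ideal domain then $R$ is also Bézout, semihereditary and coherent. Indeed, finitely many elements of $R$ lie in a subring $D^{m+1}$ of sequences that are constant after position $m$. So they generate an ideal $seR\cong eR$, where $e$ is idempotent and $s$ has no zero coordinate. This ideal is principal and projective. Thus $\mathcal E(\mathbb Z)$ refutes the conjecture within all these classes.

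## 4. Two complements

### Dual numbers

**Proposition 3.** *Let $D$ be a domain, not a field, over which every Baer module is projective. Then every Baer module $B$ over $R=D[\varepsilon]/(\varepsilon^2)$ is isomorphic to $R\otimes_DP$ for a projective $D$-module $P$. In particular $B$ is projective, and it is free if $D$ is a principal ideal domain.*

The hypothesis on Baer $D$-modules holds for countable $D$ by Lemma 2, and for every domain by [ABH, Theorem 3.4]. The Dedekind case is [ZD, Theorem 2.2], whose proof also quotes [ABH].

*Proof.* The proof of (3) applies to $I=\varepsilon R$, so $P=B/\varepsilon B$ is projective over $D$. A $D$-linear section $P\to B$ induces a map $F=R\otimes_DP\to B$ that is an isomorphism modulo $\varepsilon$. This map is onto, since $\varepsilon^2=0$, and its kernel $K$ lies in $\varepsilon F$.

For $0\ne s\in D$, extend $K\to K/sK$ to $F$ by (E). The target is killed by $\varepsilon$, so the extension vanishes on $\varepsilon F\supseteq K$. Hence $K=sK$. Now $\bigcap_{s\neq0}sD=0$, because $d\notin adD$ when $d\neq 0$ and $a$ is a nonzero nonunit. As $F$ is projective over $D$, we get $K\subseteq\bigcap_{s\neq 0} sF=0$. ∎

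### The general criterion

Let $S$ now be the set of all non-zero-divisors of $R$, and let $Q=S^{-1}R$. The criterion [ZD, Theorem 3.8] says that Baer modules over a countable ring $R$ are projective under two conditions:

* **(RC)** For each finitely generated ideal $I$ there is an ideal $I'$ such that $I\cap I'=0$ and $I+I'$ meets $S$.
* **(PE)** The map $R\to\prod_{s\in S}R/sR$ is a pure monomorphism.

Condition (RC) gives $Q=IQ\oplus I'Q$, so it makes $Q$ von Neumann regular. The next theorem therefore contains the criterion, and it shows that injectivity suffices in (PE).

**Theorem 4.** *If $R$ is countable, $Q$ is von Neumann regular and $\bigcap_{s\in S}sR=0$, then every Baer $R$-module is projective.*

We use two standard facts about a von Neumann regular ring [Go, Chapter 1]. Every finitely generated ideal is generated by an idempotent, and every finitely presented module is projective. In particular, a map between finitely generated free modules has a finitely generated kernel.

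Step 1 below is a variant of the classical diagonal argument for a countable product modulo the direct sum. Step 4 is Kaplansky's dévissage [K1].

*Proof.* Let $B=F/K$ be Baer, with $F=R^{(X)}$. Put $V=Q^{(X)}$ and $W=S^{-1}K$, and write $V_Y=Q^{(Y)}$ for $Y\subseteq X$. By Lemma 2, it suffices to show that $V/W$ is projective over $Q$.

First note that $F\cap W=K$. Indeed, suppose $v\in F$, $s\in S$ and $sv\in K$. An extension of $K\to K/sK$ to $F$ kills $sv$. So $sv\in sK$, and $v\in K$.

**Step 1: approximate projections.** Write $Q$ as the union of finite sets $A_0\subseteq A_1\subseteq\cdots$ such that $0\in A_0$ and $A_{n+1}$ contains all sums and products of two elements of $A_n$. We construct $Q$-linear maps $h_n\colon V\to V$ with these properties:

* (a) $v-h_nv\in W$ for all $v$ and $n$.
* (b) For each $w\in W$, $h_nw=0$ for all large $n$.
* (c) For each $v\in V$, the coordinates of $h_nv$ lie in $A_n$ for all large $n$.

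For $v\in V$, let $|v|$ be the least $n$ such that $A_n$ contains all coordinates of $v$. Call a sequence $(v_n)$ in $V$ *slow* if $n-|v_n|\to\infty$. The slow sequences form a $Q$-module containing the constant sequences. Let $M$ be the module of slow sequences in $W$, modulo the eventually zero sequences.

We check that $M$ is injective by Baer's criterion. An ideal $\mathfrak a$ of the countable ring $Q$ is the union of a chain $Q\epsilon_1\subseteq Q\epsilon_2\subseteq\cdots$ with each $\epsilon_m$ idempotent. Given $f\colon\mathfrak a\to M$, represent $f(\epsilon_m)$ by $(v^m_n)_n$. Choose $n_1<n_2<\cdots$ such that, for $n\ge n_m$,
$$|v_n^m|\le n-m\qquad\text{and}\qquad \epsilon_lv^m_n=v^l_n\quad\text{for all } l\le m.$$
Put $v_n=v_n^m$ for $n_m\le n<n_{m+1}$, and $v_n=0$ for $n<n_1$. This sequence is slow, and its class $v$ satisfies $\epsilon_lv=f(\epsilon_l)$ for all $l$. So $f$ extends to $Q$.

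The diagonal map $W\to M$ therefore extends to $V$. Since $V$ is free, the extension lifts to a linear map $v\mapsto(g_nv)_n$ into the slow sequences in $W$. The maps $h_n=1-g_n$ satisfy (a)–(c).

**Step 2: a torsion test module.** Fix $n$. For each $1\le d\le n$ and each $C\subseteq A_{n+1}^d$, choose finitely many generators of
$$C^\perp=\{r\in Q^d: r\cdot c=0\text{ for all }c\in C\}.$$
Multiply them by elements of $S$ so that each chosen generator $r$ satisfies $r\in R^d$ and $r\cdot c\in R$ for all $c\in A_{n+1}^d$. Only finitely many values $r\cdot c$ arise for this $n$. Since $\bigcap_s sR=0$, there is $s_n\in S$ such that $s_nR$ contains none of the nonzero ones.

By (b), $k\mapsto(h_nk+s_nF)_n$ maps $K$ into the torsion module $\bigoplus_nV/s_nF$. By (E), it extends to a map
$$(\psi_n)_n\colon F\to\bigoplus_nV/s_nF=\bigoplus_n(Q/s_nR)^{(X)}.$$
Call $Z\subseteq X$ *closed* if $h_nx$ and $\psi_nx$ are supported in $Z$ for all $x\in Z$ and all $n$. Unions of closed sets are closed, and every element of $X$ lies in a countable closed set.

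**Step 3: if $Z$ is closed and $Y\subseteq X$ is finite, then $N=V_Y\cap(W+V_Z)$ is finitely generated.** We may assume $Y\ne\emptyset$. Identify $V_Y$ with $Q^d$, and put
$$N_n=\{r\in V_Y:h_nr\in V_Z\}.$$
By (a), $N_n\subseteq N$. By (b) and the inclusion $h_nV_Z\subseteq V_Z$, each element of $N$ lies in $N_n$ for all large $n$.

Write the $x$-coordinate of $h_nr$ as $r\cdot c_{n,x}$, with $c_{n,x}\in Q^d$. There is $n_0\ge d$ such that, for all $n\ge n_0$, the map $\psi_n$ vanishes on $Y$ and, by (c), every $c_{n,x}$ lies in $A_n^d$.

Let $n\ge n_0$. Then $N_{n+1}=C^\perp$, where $C=\{c_{n+1,x}:x\notin Z\}\subseteq A_{n+1}^d$. Let $r$ be one of the generators of $C^\perp$ chosen in Step 2 for this $n$. Then $z=h_{n+1}r$ lies in $F\cap V_Z$, and $r-z\in F\cap W=K$. Hence
$$h_nr-h_nz+s_nF=\psi_n(r-z)=-\psi_nz .$$
Both $h_nz$ and $\psi_nz$ are supported in $Z$. So for $x\notin Z$ we have $r\cdot c_{n,x}\in s_nR$, and the choice of $s_n$ forces $r\cdot c_{n,x}=0$. Thus $r\in N_n$.

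We have shown that $N_{n+1}\subseteq N_n$ for all $n\ge n_0$. It follows that $N=N_{n_0+1}$, which is finitely generated.

**Step 4: conclusion.** Well-order $X$ by listing countable closed sets one after another, with the new elements of each set in order type at most $\omega$. The predecessors of any $x\in X$ then form a set $Z\cup Y$ with $Z$ closed and $Y$ finite. The initial segments of $X$ give a continuous filtration of $V/W$ with factors
$$(W+V_{Z\cup Y\cup\{x\}})\big/(W+V_{Z\cup Y}).$$
By Step 3, $(W+V_{Z\cup Y\cup\{x\}})/(W+V_Z)$ is finitely presented. The displayed factor is its quotient by a finitely generated submodule, so it is finitely presented and hence projective. Therefore $V/W$ is isomorphic to the direct sum of these factors, and is projective. ∎
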